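\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\poly}{poly}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\arrival}{\textsc{Arrival}\xspace}
\newcommand{\garrival}{\textsc{Multi-Arrival}\xspace}

\title{ARRIVAL in polynomial time and linear space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\arrival asks at which of two terminals a token ends its walk through a digraph whose vertices use their two out-arcs in turn.
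Following the token takes one bit of memory per vertex, but exponential time.
Ghorbani, Lopes and Mnich lowered the time to $2^{\Oh(n^{1/3}\log^{2/3}n)}$, and Fan and Kim then made it polynomial.
Both algorithms store far more than the state of the walk.

We show that \arrival can be solved deterministically in polynomial time with $\Oh(n)$ bits of work space, which is the memory of the simulation up to a constant factor.
The same bounds hold for \garrival with up to $2^n$ tokens, and for finding the state of the walk after a given number of moves.
Polynomial time with $\Oh(n^{1-\varepsilon})$ bits would give the same bounds for reachability in digraphs of out-degree two.

Our algorithm guesses the token counts of at most $n^{1/3}$ vertices, chosen so that the other vertices can be handled recursively in parts of size $n^{2/3}$.
It moves the guesses in nested groups, and it remembers its earlier attempts only through short fingerprints.
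\end{abstract}

\noindent\textbf{Keywords.} ARRIVAL, switching flows, rotor-routing, space-efficient algorithms, digraphs

\section{Introduction}
\label{sec:intro}
\arrival is a zero-player game due to Dohrau, G\"artner, Kohler, Matou\v{s}ek and Welzl~\cite{DGKMW}.
Its input is an $n$-vertex digraph with an origin and two terminals.
Every other vertex has a first and a second out-arc and can reach a terminal.
A token starts at the origin.
It leaves a vertex along the first out-arc at its odd-numbered visits, and along the second one at its even-numbered visits.
The task is to name the terminal at which it stops.

The state of this walk consists of the position of the token and one bit per vertex.
So $n+\Oh(\log n)$ bits suffice to simulate it, but the walk can be exponentially long.
Dohrau et al.\ placed the problem in $\mathsf{NP}\cap\mathsf{coNP}$.
G\"artner, Haslebacher and Hoang~\cite{GHH} solved it in time $n^{\Oh(\sqrt n)}$ by guessing how many tokens leave some selected vertices, and Haslebacher~\cite{Has} gave a recursive algorithm with the same bound.
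Ghorbani, Lopes and Mnich~\cite{GLM} guessed these vertices in blocks and reached time $2^{\Oh(n^{1/3}\log^{2/3}n)}$.
Their theorem covers \garrival~\cite{Hoang}, in which $t^+$ tokens are routed to any number of terminals, provided that $t^+\le 2^n$.

Fan and Kim~\cite{FK} recently proved that \arrival is in $\mathsf P$, with $\Oh(n^5)$ operations on rational numbers.
Chen and Daskalakis~\cite{CD} then gave a polynomial algorithm for fixed points of $\ell_1$-contractions, to which \garrival reduces~\cite{Has}.
Both algorithms make progress by accumulating a record of all their failed attempts.
In the algorithm of Fan and Kim, this record has up to $n^2$ entries of up to $\Theta(n)$ bits each, and it is kept together with a dense $n\times n$ rational matrix.
This leaves open whether a fast algorithm needs more memory than the walk that it predicts.

\subsection{Our contributions}
We show that, up to a constant factor, it does not.
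As usual, the read-only input and the write-only output do not count towards the work space.

\begin{theorem}
\label{thm:main}
There is a deterministic algorithm that solves \garrival with $n$ vertices and $t^+$ tokens in time $\poly(n,\log t^+)$ with $\Oh(n+\log t^+)$ bits of work space.
It also outputs the number of tokens that traverse each arc.
In particular, \arrival can be solved in polynomial time with $\Oh(n)$ bits.
\end{theorem}

To our knowledge, the only earlier way to solve \arrival with $\Oh(n)$ bits took exponential time.
A single visit count can have $\Theta(n)$ bits, so the algorithm has room for only a constant number of such counts.
Compared with~\cite{GLM}, Theorem~\ref{thm:main} improves both time and space.
Compared with~\cite{FK}, the gain is in space alone: our polynomial has a much larger degree, which we do not optimise.

Fan and Kim also recover the state of the walk at any given time.
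This, too, can be done in linear space.

\begin{corollary}
\label{cor:time}
Given an \arrival instance and a binary number $\tau$ that is at most the length of the walk, the state of the walk after $\tau$ moves can be computed in polynomial time with $\Oh(n)$ bits.
\end{corollary}

We prove no unconditional lower bound, but a polynomial saving in space meets a known barrier.
The next statement is a size-preserving variant of the $\mathsf{NL}$-hardness of \arrival~\cite{FGMS}.

\begin{proposition}
\label{prop:barrier}
Let $0<\varepsilon<1$.
If \garrival with at most $2^n$ tokens can be solved in polynomial time with $\Oh(n^{1-\varepsilon})$ bits, then so can reachability in $n$-vertex digraphs of out-degree at most two.
\end{proposition}

The least space in which we know how to decide directed reachability in polynomial time is $n/2^{\Theta(\sqrt{\log n})}$, by Barnes, Buss, Ruzzo and Schieber~\cite{BBRS}.

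\paragraph{Paper outline.}
Section~\ref{sec:overview} describes the ideas, and Section~\ref{sec:prelim} fixes notation.
Section~\ref{sec:multi} treats \garrival and guesses.
Section~\ref{sec:linear} solves linear systems in linear space.
Section~\ref{sec:clusters} chooses the vertices to be guessed, Section~\ref{sec:evaluation} evaluates a guess, and Section~\ref{sec:search} searches for the right one.
Section~\ref{sec:proof} proves the three statements above.

\section{Overview}
\label{sec:overview}
We follow~\cite{GHH,Has,GLM} in choosing a set of \emph{pivots} and guessing how many tokens each of them sends.
The \emph{surplus} of a pivot is what it receives minus what it sends, and we look for the least guess with no surplus.
From Fan and Kim~\cite{FK} we take the way of measuring progress.
They solve a relaxed problem and refine it near the solution in every coordinate, and they show that at least one of these refinements is at the true solution.
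Our work lies in making the record of refinements small.

\paragraph{Storing a state.}
The visit counts satisfy a linear system whose right-hand side depends only on their parities and on the surpluses.
We keep the surpluses polynomially bounded, store only parities and surpluses, and recompute a count whenever it is needed.

\paragraph{Clusters and pivots.}
We weight the arcs by the traffic of the random walk and merge vertices along the heaviest arcs first.
This gives a hierarchy of \emph{clusters}, in the spirit of the hierarchies used for metastable Markov chains~\cite{FW}.
Within a cluster, the visit counts grow nearly in proportion to each other (Lemma~\ref{lem:rigid}).
A set of $p\le n^{1/3}$ pivots meets all large clusters.
To evaluate a guess, we then need only polynomially many recursive calls on at most $n^{2/3}$ vertices.

\paragraph{Sweeps.}
The clusters divide the pivots into fewer than $2p$ nested \emph{groups}.
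A single integer, the \emph{clock}, describes the approximate position of a group.
A \emph{sweep} raises the guess by moving whole groups, with no regard for the balance inside them.
Only when the clock of a group shows a \emph{marked} value does it move the two subgroups separately.
If the sweep fails, we mark the values around all final clocks.
For some group, this newly covers the values around its true clock, so $p$ sweeps suffice.

\paragraph{Fingerprints.}
A clock value can have $\Theta(n)$ bits, so the $\Oh(p^2)$ marks do not fit into memory.
However, a sweep never lists the marks.
It moves a group first, asks whether the place where it landed is marked, and steps back if so.
For such questions, the residues of the marks modulo a small prime suffice, as in the method of Karp and Rabin~\cite{KR}.
They take $\Oh(n^{2/3}\log n)$ bits.

\paragraph{The recursion.}
Every level of the recursion multiplies the time by a polynomial in its own size.
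The sizes are $n,n^{2/3},n^{4/9},\dots$, so their product is at most $n^3$ and their sum is $\Oh(n)$.
This gives polynomial time and linear space.

\section{Preliminaries}
\label{sec:prelim}

\paragraph{Vectors.}
Inequalities, maxima and floors of vectors are taken entrywise.
We write $x_U$ for the restriction of $x$ to $U$, and $x(U)$ for the sum of its entries in $U$.
The vector $\1_U$ is the indicator of $U$, and $\1_v:=\1_{\{v\}}$.
For a matrix $P$, the submatrix with rows $U$ and columns $U'$ is $P_{UU'}$.

\paragraph{Space.}
We work with multi-tape Turing machines, and we put $\beta:=n+\log_2(t^++2)$.
A rational vector is \emph{available} if each of its entries can be computed from the input and the stored data in time $\poly(\beta)$ and space $\Oh(\beta)$.
We define available vectors in terms of other available vectors, but only to a constant depth, which preserves these bounds.

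Vertex sets are stored as bit masks, so components and distances can be found with $\Oh(n)$ bits.
A placement of $\Oh(n)$ tokens on the vertices is stored in unary, also with $\Oh(n)$ bits.

\section{The \garrival problem}
\label{sec:multi}
In \garrival, every vertex has at most two ordered out-arcs, and every non-terminal reaches a terminal.
The terminals first send given numbers of tokens, $t^+$ in total, alternately along their out-arcs.
The non-terminals then forward tokens alternately, starting with their first arcs, until all tokens rest at terminals.
The task is to count the tokens that each terminal receives.

It suffices to find how many tokens each non-terminal sends.
We therefore double every single out-arc, let the terminals send their tokens, and then merge the terminals.
This gives the following object, whose arcs and tokens can be read off the input on demand.

\begin{definition}[Networks and surplus]
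A \emph{network of size $n$} has a set $W$ of at most $n$ \emph{switches}, a sink $t$, and a vector $b\in\N_0^W$ of at most $t^+$ tokens.
Every switch has a first and a second out-arc and reaches $t$.
Loops are allowed.
Under $x\in\Z^W$, the first out-arc of $u$ carries $\lceil x_u/2\rceil$ and the second one carries $\lfloor x_u/2\rfloor$.
The \emph{surplus} $\Delta_v(x)$ of a switch $v$ is $b_v-x_v$ plus what the arcs into $v$ carry.
\end{definition}

For $U\subseteq W$, put $\Delta_U:=\sum_{v\in U}\Delta_v$.
Then
\begin{equation}
\label{eq:cut}
\Delta_U(x)=b(U)+(\text{flow on the arcs entering }U)-(\text{flow on the arcs leaving }U).
\end{equation}
A switch with positive surplus may \emph{fire}, which raises its entry of $x$ by one.
Routing the tokens means firing, from $x=0$, as long as possible.

Let $P_{vu}$ be half the number of arcs from $u$ to $v$, for $u,v\in W$, and let $L:=I-P$.
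Let $m_v$ be the number of arcs into $v$.
Then
\begin{equation}
\label{eq:linear}
\Delta(x)=b-Lx+\eta(x),\qquad |\eta_v(x)|\le m_v/2,\qquad \|\eta(x)\|_1\le n,
\end{equation}
where $\eta(x)$ depends only on the parities of $x$.
Indeed, a switch with an odd entry contributes $1/2$ at the head of its first arc and $-1/2$ at the head of its second.

For $Z\subseteq W$, let $\Phi_Z$ be the inverse of $L$ restricted to the rows and columns in $W\setminus Z$, and let $\Phi:=\Phi_\varnothing$.
The entry $(v,u)$ of $\Phi_Z$ is the expected number of visits to $v$ of the random walk that starts at $u$ and stops in $Z\cup\{t\}$.
So it is non-negative and at most the corresponding entry of $\Phi$.
The columns of the integer matrix $2L$ have Euclidean norm below $3$.
By Hadamard's inequality, the entries of $\Phi_Z$ have a common denominator at most $3^n$ and numerators at most $3^n$.

\subsection{Guesses}
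Let $S\subseteq W$ be a set of \emph{pivots}, and let $R:=W\setminus S$.
A \emph{guess} is a vector $w\in\N_0^S$.
The next two lemmas are forms of the least action principle and of the monotonicity of guessing maps, see~\cite{FL,GHH,Has} and~\cite[Section~5]{GLM}.
We include their short proofs.

\begin{lemma}
\label{lem:least}
Among the $x\in\N_0^W$ with $x_S=w$ and $\Delta(x)\le0$ on $R$, there is a least one, $X(w)$.
Its surplus vanishes on $R$, and $X$ is monotone in $w$.
From any $x$ with $0\le x\le X(w)$ and $x_S=w$, firing switches of $R$ as long as possible leads to $X(w)$.
\end{lemma}
\begin{proof}
If $x\le y$ and $x_v=y_v$, then $\Delta_v(x)\le\Delta_v(y)$.
Hence
\begin{equation}
\label{eq:action}
x\le y\quad\text{and}\quad\Delta_v(y)\le0<\Delta_v(x)\qquad\text{imply}\qquad x+\1_v\le y.
\end{equation}
Start with $w$ on $S$ and $0$ on $R$, and fire in $R$.
The surplus stays non-negative on $R$, so~\eqref{eq:linear} gives $x_R\le\Phi_S(b_R+P_{RS}w+m_R)$, and the process ends.
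Its result $X(w)$ has no surplus on $R$.
By~\eqref{eq:action}, it lies below every $y\in\N_0^W$ with $y_S\ge w$ and $\Delta(y)\le0$ on $R$.
This gives minimality and monotonicity.
From another start below $X(w)$, the process stays below $X(w)$ by~\eqref{eq:action}, and so it ends at $X(w)$ by minimality.
\end{proof}

For $S=\varnothing$, the lemma defines the \emph{run profile} $x^*$, which we want to compute.
For general $S$, we put $w^*:=x^*_S$, and we write $\Delta(w)$ for the restriction of $\Delta(X(w))$ to $S$.

\begin{lemma}
\label{lem:guess}
Let $w$ and $w'$ be guesses.
\begin{enumerate}
\item[(a)] For $v\in S$, the difference $\Delta(w+\1_v)-\Delta(w)$ is $-\1_v$, or $\1_u-\1_v$ for some $u\in S$.
\item[(b)] If $U\subseteq S$, $w\ge w'$ on $U$ and $w\le w'$ on $S\setminus U$, then $\Delta_U(w)\le\Delta_U(w')$.
\item[(c)] We have $X(w^*)=x^*$ and $\Delta(w^*)=0$.
\item[(d)] If $U:=\{v\in S:w_v<w^*_v\}$ is non-empty, then $\Delta_U(w)\ge1$.
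\end{enumerate}
\end{lemma}
\begin{proof}
When $w_v$ grows by one, no arc carries less, and by~\eqref{eq:cut} for $R$ the total flow on the arcs with heads in $S\cup\{t\}$ grows by one.
This is (a).
So raising an entry in $U$ cannot increase $\Delta_U$, and raising an entry outside $U$ cannot decrease it, which is (b).

For (c), minimality gives $X(w^*)\le x^*$.
The two vectors agree on $S$, so the surplus of $X(w^*)$ is non-positive on $S$ as well.
Hence $X(w^*)\ge x^*$.

For (d), start with the guess $0$ and repeatedly raise an entry with positive surplus by one.
The surplus stays non-negative by (a), and the guess stays below $w^*$ by (b) and (c).
The process ends at a guess without surplus, which is $w^*$ by the minimality of $x^*$.
Let $w'$ be the guess just before the last step in $U$.
Then $\Delta_U(w')\ge1$.
Moreover, $w'\ge w^*-\1\ge w$ on $U$, and $w'\le w^*\le w$ elsewhere.
Now apply (b).
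\end{proof}

\subsection{Skipping most of the run}
A linear system brings us close to the end of a run.
Friedrich and Levine~\cite{FL} use approximate visit counts in the same way to speed up rotor-routing.

\begin{lemma}
\label{lem:start}
Let $w$ be a guess, let $y$ satisfy $y_S=w$ and $Ly=b-m$ on $R$, and let $x^0:=\max\{0,\lfloor y\rfloor\}$.
Then $\Delta(x^0)\ge0$ on $R$ and $\Delta_R(x^0)\le4n$.
Moreover, $x^0\le X(w)$.
\end{lemma}
\begin{proof}
Under $\lfloor y\rfloor$, an out-arc of $u$ carries between $y_u/2-1$ and $y_u/2+1/2$.
So $0\le\Delta_v(\lfloor y\rfloor)\le 3m_v/2+1$ for $v\in R$, and these numbers sum to at most $4n$.
Passing to $x^0$ raises only entries in $R$, which cannot increase $\Delta_R$ by~\eqref{eq:cut}.
An unchanged entry loses no surplus, and an entry equal to $0$ has non-negative surplus.
Finally, \eqref{eq:linear} gives $L(X(w)-y)\ge0$ on $R$, and so $X(w)\ge y$ because $\Phi_S\ge0$.
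\end{proof}

\section{Linear algebra in linear space}
\label{sec:linear}
Even one vector of $n$ residues modulo a prime of size $n$ exceeds our space.
So we first reduce the dimension to $\Oh(n/\log n)$, by chip-firing in the manner of Engel's probabilistic abacus~\cite{Engel}.

\begin{lemma}
\label{lem:linear}
Given $Z\subseteq W$ and $u,v\in W\setminus Z$, the entry $(v,u)$ of $\Phi_Z$ can be computed exactly in polynomial time with $\Oh(n)$ bits.
Consequently, $\Phi_Zc$ is available whenever $c$ is an available vector of half-integers.
\end{lemma}
\begin{proof}
Let $d:=\lceil\log_2(n+1)\rceil$.
Suppose first that every switch is within distance $d$ of $Z\cup\{t\}$.
Then the random walk stops after at most $d2^d$ steps in expectation, so the column sums of $\Phi_Z$ are at most $d2^d$.

Start with one chip at $u$, that is, with $c_0:=\1_u$.
In stage $i$, double the chips.
Then, while some switch holds at least two chips, let it send one along each out-arc, and discard the chips that reach $Z\cup\{t\}$.
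There are never more than $2n$ chips.
If $f_i$ counts the chips sent and $c_i$ those that remain, then $f_i=\Phi_Z(2c_{i-1}-c_i)$.
This identity also holds during the stage, so at most $2nd2^d$ chips are sent in it.
Summing gives
\[
\sum_{i=1}^k2^{-i}f_i=\Phi_Z\1_u-2^{-k}\Phi_Zc_k.
\]
We accumulate only the entry $v$ of the left-hand side.
For some $k=\Oh(n)$, the error is below $1/(2\cdot9^n)$, and continued fractions recover the exact value.

For general $Z$, we use the layering of~\cite[Section~6]{GLM}.
Sort the switches outside $Z$ by their distance to $Z\cup\{t\}$ modulo $d+1$, and let $Y$ consist of a smallest class together with $u$ and $v$.
Then $|Y|\le n/(d+1)+2$, and every switch is within distance $d$ of $Y\cup Z\cup\{t\}$.
With $Y':=W\setminus(Y\cup Z)$, the Schur complement formula reads
\[
(\Phi_Z)_{YY}=(I-Q)^{-1},\qquad Q:=P_{YY}+P_{YY'}\Phi_{Y\cup Z}P_{Y'Y}.
\]
By the first case, we can compute any entry of $Q$, and also the least common denominator $\delta\le4\cdot3^n$ of these entries.
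So the entries of the integer matrix $M:=\delta(I-Q)$ can be computed on demand.

Let $q>n$ be a prime of polynomial size.
A vector of $|Y|$ residues modulo $q$ takes $\Oh(n)$ bits.
Repeated matrix-vector products give the traces of $M,\dots,M^{|Y|}$ modulo $q$, and Newton's identities give $\det M$ modulo $q$.
Cofactors are computed in the same way.
If $q$ does not divide $\det M$, then Cramer's rule yields the desired entry modulo $q$.
Since $\det M$ is non-zero and has $\Oh(n^2)$ bits, only $\Oh(n^2)$ primes fail.
We combine the other primes one by one with the Chinese remainder theorem, until their product exceeds $2\cdot9^n$.
Rational reconstruction~\cite[Section~5.10]{vzGG} then recovers the entry.
Like the continued fraction step, it is a run of Euclid's algorithm on $\Oh(n)$-bit integers.

The last claim follows by summation, as the entries of $\Phi_Z$ have a common denominator at most $3^n$.
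\end{proof}

\section{Clusters and pivots}
\label{sec:clusters}
Let $\pi:=\Phi\1$.
This vector is available, and it satisfies $L\pi=\1$ and $1\le\pi_v\le\Pi:=n3^n$.
The \emph{weight} of an arc is the entry of $\pi$ at its tail.
Number the arcs $e_1,e_2,\dots$ so that their weights satisfy $c_1\ge c_2\ge\cdots$, with ties broken by the input order.
The number of an arc is recomputed when needed.

\begin{definition}[Clusters]
For $i\ge0$, let $G_i$ be the undirected graph on $W\cup\{t\}$ with the edges $e_1,\dots,e_i$.
A \emph{cluster} is the vertex set of a component of some $G_i$.
\end{definition}

Any two clusters are nested or disjoint.
The next lemma says that two states with small surplus differ on a cluster by nearly a multiple of $\pi$.
Put $\Lambda:=84n^3$.

\begin{lemma}
\label{lem:rigid}
Let $d\in\mathbb R^W$ satisfy $\|Ld\|_1\le42n^2$.
Put $\varphi_v:=d_v/\pi_v$ for $v\in W$, and $\varphi_t:=0$.
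If $u$ and $v$ lie in one component of $G_i$, where $i\ge1$, then $|\varphi_u-\varphi_v|\le\Lambda/c_i$.
\end{lemma}
\begin{proof}
Let $\alpha\ge0$, $g:=d-\alpha\pi$ and $U:=\{v\in W:g_v>0\}$.
In the sum $(Lg)(U)$, an arc inside $U$ contributes nothing, and an arc with tail $u$ and exactly one end in $U$ contributes $|g_u|/2$.
Also $(Lg)(U)=(Ld)(U)-\alpha|U|\le42n^2$.
So an arc $(u,v)$ satisfies $\pi_u|\varphi_u-\alpha|\le84n^2$ whenever $\alpha$ lies strictly between $\varphi_u$ and $\varphi_v$.
Replacing $d$ by $-d$ shows the same for $\alpha<0$.
Letting $\alpha$ tend to $\varphi_v$, we get $\pi_u|\varphi_u-\varphi_v|\le84n^2$ for every arc $(u,v)$.
Now sum along a path of at most $n$ edges of $G_i$.
\end{proof}

\begin{lemma}
\label{lem:pivots}
In time $\poly(\beta)$ and space $\Oh(\beta)$, one can find a set $S\subseteq W$ of $p\le n^{1/3}$ pivots such that every cluster that avoids $S\cup\{t\}$ has at most $n^{2/3}$ vertices.
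\end{lemma}
\begin{proof}
Go through $G_1,G_2,\dots$.
Whenever a component has more than $n^{2/3}$ vertices and contains neither $t$ nor a pivot, make one of its vertices a pivot.
These components are pairwise disjoint, since a later one that met an earlier one would contain its pivot.
\end{proof}

We fix this set $S$ from now on.
The maximal clusters that avoid $S\cup\{t\}$ are called \emph{parts}.
They partition $R$.

\section{Evaluating a guess}
\label{sec:evaluation}

\begin{definition}[Tame guesses and codes]
A guess $w$ is \emph{tame} if $\Delta_S(w)\le4n$ and $\Delta_v(w)\ge-8n$ for all $v\in S$.
Its \emph{code} consists of the parities of $X(w)$ and the vector $\Delta(w)$.
\end{definition}

The guess $w^*$ is tame.
Every tame guess has $\|\Delta(w)\|_1\le4n+16np\le20n^2$, so its code has $\Oh(n)$ bits.
By~\eqref{eq:linear}, the vector $x=X(w)$ equals $\Phi(b+\eta(x)-\Delta(x))$.
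So $X(w)$ and $w$ are available as long as the code is stored.
Equation~\eqref{eq:linear} also gives
\begin{equation}
\label{eq:tame}
\|L(X(w')-X(w))\|_1\le42n^2\qquad\text{for all tame $w$ and $w'$.}
\end{equation}

A \emph{recursive call} computes the run profile of a network of size $\lfloor n^{2/3}\rfloor$ with at most $4n$ tokens.
Such a network can be written down with $\Oh(n)$ bits.
Until Section~\ref{sec:proof}, our bounds exclude the time and space spent inside these calls.

\begin{lemma}
\label{lem:evaluate}
The code of an available tame guess $w$ can be computed in time $\poly(\beta)$ and space $\Oh(\beta)$, with at most $2n\Lambda$ recursive calls.
\end{lemma}
\begin{proof}
The vector $x^0$ of Lemma~\ref{lem:start} is available by Lemma~\ref{lem:linear}.
We store its parities and its surplus.
On $R$, the surplus is a placement of at most $4n$ tokens.
On $S$, it differs from $\Delta(w)$ only by those of these tokens that will reach pivots, so it has $\Oh(\log n)$ bits per pivot.

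While some part $C$ holds a token, we route all tokens of $C$ until they have left $C$.
This is a recursive call: the vertices outside $C$ form the sink, and the switches with odd parity have their out-arcs exchanged.
We update the parities and the surplus as the entries of its result are produced.
By Lemma~\ref{lem:least}, we end with the code of $w$.

To count the calls, let $d:=X(w)-x^0$.
It vanishes on $S$, and~\eqref{eq:linear} gives $\|Ld\|_1\le4n+4n+2n$.
Let $C$ be a part, and let $e_i$ be the first arc with exactly one end in $C$.
In $G_i$, the set $C$ is connected to a vertex of $S\cup\{t\}$, where $\varphi=0$.
An arc that leaves $C$ has a tail $u$ with $\pi_u\le c_i$, so Lemma~\ref{lem:rigid} gives $d_u=\pi_u\varphi_u\le\Lambda$.
Hence at most $\Lambda$ tokens use this arc.
Every call sends a token along such an arc, and there are at most $2n$ arcs.
\end{proof}

\section{Searching for the right guess}
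\label{sec:search}
If $S$ is empty, then Lemma~\ref{lem:evaluate} already gives $x^*$.
So let $p\ge1$.
We first show how to raise a set of pivots (Section~\ref{sec:paths}).
We then define and analyse sweeps (Section~\ref{sec:sweeps}), and finally we choose and store the marks (Section~\ref{sec:marks}).

\subsection{Paths of tame guesses}
\label{sec:paths}

\begin{lemma}
\label{lem:initial}
There is an available tame guess $w^0\le w^*$ with $\Delta(w^0)\ge0$.
\end{lemma}
\begin{proof}
Take $y$ and $x^0$ from Lemma~\ref{lem:start} for the empty set of pivots, and put $w^0:=x^0_S\le w^*$.
The vector $X(w^0)-y$ is greater than $-1$ on $S$, and $L(X(w^0)-y)=m+\eta(X(w^0))\ge m/2$ on $R$.
The arcs from $S$ therefore contribute at least $-m_v/2$ to the entry $v\in R$ of $P(X(w^0)-y)$, and $\Phi_S\ge0$ gives $X(w^0)\ge y$ on $R$.
Hence $X(w^0)\ge x^0$, with equality on $S$.
So $\Delta_v(w^0)\ge\Delta_v(x^0)\ge0$ for $v\in S$, and $\Delta_S(w^0)=\Delta_W(X(w^0))\le\Delta_W(x^0)\le4n$ by~\eqref{eq:cut}.
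\end{proof}

To raise a set $H$ of pivots, we follow the solution of a linear system in which all of them have the same deficit.
This prevents the errors of successive moves from adding up.

\begin{lemma}
\label{lem:path}
Let $w$ be tame, and let $\varnothing\ne H\subseteq S$.
There is a sequence of $2^{\Oh(n)}$ tame guesses, the \emph{path of $H$ from $w$}, that starts at $w$ and ends at a guess with $\Delta_H\le0$.
Each step changes nothing or raises one entry in $H$ by one.
Given the code of $w$ and an index, the guess with this index is available.
\end{lemma}
\begin{proof}
Let $x:=X(w)$ and $Z:=S\setminus H$.
For real $\theta$, let $z(\theta)$ agree with $x$ on $Z$, and put
\[
z(\theta):=x+\Phi_Z\bigl(\Delta(x)+\theta\1_H\bigr)\qquad\text{on }W\setminus Z.
\]
By~\eqref{eq:linear}, we have $b-Lz(\theta)=-\eta(x)-\theta\1_H$ on $W\setminus Z$.
Let $\theta$ run from $-20n^2$ to $4n$ in steps of $1/\Pi$.
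At the start, $z(\theta)\le x$.
In each step, every entry of $z(\theta)$ grows by an amount between $0$ and $1$.
The path goes through the guesses $\max\{w,\lfloor z(\theta)_S\rfloor\}$, and between two of them it updates the entries in $H$ one at a time.
It remains to check the surplus.

Let $w'$ be on the path, let $\theta$ be the value to which the entries are being updated, and put $d:=X(w')-z(\theta)$.
Then $d=0$ on $Z$ and $d\ge-2$ on $H$, and $d_v\le0$ whenever $w'_v>w_v$.
With $\zeta:=\eta(X(w'))-\eta(x)$, we have
\[
\Delta(X(w'))=\zeta-\theta\1_H-Ld\qquad\text{on }W\setminus Z.
\]
The left-hand side vanishes on $R$, so $d_R=\Phi_S(\zeta_R+P_{RS}d_S)$.
Put $A:=P_{SR}\Phi_S$ and $Q:=P_{SS}+AP_{RS}$.
The columns of these matrices list the probabilities with which the random walk next meets each pivot.
So they are non-negative with sums at most one.
Substituting gives
\begin{equation}
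\label{eq:path}
\Delta_v(w')=-\theta-d_v+(Qd_S)_v+\xi_v\qquad\text{for }v\in H,
\end{equation}
where $\xi:=\zeta_S+A\zeta_R$ satisfies $\|\xi\|_1\le2n$.

If $w'_v>w_v$, then~\eqref{eq:path} gives $\Delta_v(w')\ge-4n-2p-2n\ge-8n$.
If $w'_v=w_v$, then $\Delta_v(w')\ge\Delta_v(w)$ by Lemma~\ref{lem:guess}(b), which also gives $\Delta_S(w')\le\Delta_S(w)$.
So $w'$ is tame.
At the end of the path, summing~\eqref{eq:path} yields
\[
\Delta_H(w')\le-4n|H|-\sum_{u\in H}d_u\Bigl(1-\sum_{v\in H}Q_{vu}\Bigr)+2n\le-4n|H|+2|H|+2n\le0.\qedhere
\]
\end{proof}

\subsection{Sweeps}
\label{sec:sweeps}
A \emph{group} is a non-empty set $C\cap S$, where $C$ is a cluster that does not contain $t$.
Under inclusion, the groups form a forest whose leaves are the single pivots.
Every other group is \emph{compound}, and it is the disjoint union of its two children.
There are at most $p-1$ compound groups.

\begin{definition}[Clocks]
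For a compound group $H$, let $\ell$ be its first pivot, and let $c(H):=c_i$ for the least $i$ such that $H$ lies in one component of $G_i$.
The \emph{clock} of $H$ at a guess $w$ is
\[
\kappa_H(w):=\Bigl\lfloor\frac{c(H)}{\Lambda}\cdot\frac{w_\ell}{\pi_\ell}\Bigr\rfloor.
\]
\end{definition}

\begin{lemma}
\label{lem:clock}
Let $H$ be a compound group.
Raising one entry of a guess by one raises $\kappa_H$ by at most one.
If $w$ and $w'$ are tame and there are $u,v\in H$ with $w'_u\le w_u$ and $w'_v\ge w_v$, then $|\kappa_H(w')-\kappa_H(w)|\le1$.
\end{lemma}
\begin{proof}
The pivot $\ell$ is an end of an arc of weight at least $c(H)$.
Since $\pi\ge P\pi$, this gives $\pi_\ell\ge c(H)/2$ and hence the first claim.
For the second, apply Lemma~\ref{lem:rigid} to $d:=X(w')-X(w)$, using~\eqref{eq:tame}.
From $\varphi_u\le0\le\varphi_v$ we get $|\varphi_\ell|\le\Lambda/c(H)$.
\end{proof}

Every compound group $H$ has a set $D_H\subseteq\Z$ of \emph{marked} values, which stays fixed during a sweep (Algorithm~\ref{alg:sweep}).
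We call one pass through the outer loop a \emph{move} of the group $H$ that is selected in line~\ref{line:descend}.
The move is \emph{shortened} if line~\ref{line:short} is executed.

\begin{algorithm}[ht]
\caption{Sweep.}
\label{alg:sweep}
\begin{algorithmic}[1]
\State $w\gets w^0$, and declare every group \emph{clean}
\While{some maximal group $H$ has $\Delta_H(w)\ge1$}
  \State \textbf{while} $H$ is compound and $\kappa_H(w)\in D_H$ \textbf{do} replace $H$ by a child with positive surplus \label{line:descend}
  \State $w'\gets$ the first guess on the path of $H$ from $w$ with $\Delta_H(w')<\Delta_H(w)$ \label{line:exit}
  \If{$H$ is compound and $\kappa_H(w')\in D_H$}
    \State $a\gets\kappa_H(w')$; \textbf{while} $a-1\in D_H$ \textbf{do} $a\gets a-1$
    \State $w'\gets$ the first guess on the path with $\kappa_H(w')=a$ \label{line:short}
  \EndIf
  \State $w\gets w'$; declare $H$ and its ancestors clean, and its proper descendants \emph{dirty}
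\EndWhile
\end{algorithmic}
\end{algorithm}

The child in line~\ref{line:descend} exists because the surpluses of the two children are integers with a positive sum.
The guess in line~\ref{line:exit} exists by Lemma~\ref{lem:path}.
The one in line~\ref{line:short} exists by Lemma~\ref{lem:clock}, and it differs from $w$, since $\kappa_H(w)$ is unmarked and so $a>\kappa_H(w)$.
Both $\Delta_H$ and $\kappa_H$ are monotone along the path.
So binary search implements a move with $\Oh(n)$ uses of Lemma~\ref{lem:evaluate}, and only two codes are stored at a time.

Moves have three properties.
\begin{enumerate}
\item[(M1)] A move of $H$ ends with a step that raises one entry by one. Just before this step, $H$ and all its ancestors have positive surplus.
\item[(M2)] Between moves, every clean group has non-negative surplus. A move of $H$ never lowers the surplus of a group that is disjoint from $H$.
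\item[(M3)] After a move of a compound group $H$, one of $\kappa_H(w)$ and $\kappa_H(w)-1$ is unmarked.
\end{enumerate}
For (M1), note that $H$ and its ancestors have positive surplus when $H$ is selected.
No step before the last lowers $\Delta_H$, so by Lemma~\ref{lem:guess}(a) these steps only shift surplus within $H$.
The last step lowers the surplus of any group by at most one.
With Lemmas~\ref{lem:guess}(b) and~\ref{lem:initial}, this gives (M2) by induction.
Property (M3) is immediate.

\begin{lemma}
\label{lem:outcome}
Suppose that a sweep, with arbitrary marks, ends at $w$.
If all groups are clean, then $w=w^*$.
Otherwise, some group with a dirty child contains pivots $u$ and $v$, possibly equal, with $w_u\le w^*_u$ and $w_v\ge w^*_v$.
\end{lemma}
\begin{proof}
Start with the maximal groups, and repeatedly replace a group by its children if both are clean.
We call the resulting groups \emph{blocks}.
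They partition $S$, they are clean, and every compound block has a dirty child.
The maximal groups are always clean, so they end with surplus $0$.
By (M2), every block has surplus $0$.

Let $U^-:=\{v:w_v<w^*_v\}$ and $U^+:=\{v:w_v>w^*_v\}$.
A compound block that is contained in neither set is a group as in the second claim.
So suppose that there is no such block.
Then $U^-$ and $U^+$ are unions of blocks, and we show that both are empty.
This proves the lemma, as it gives $w=w^*$ and leaves no compound block, so that all groups are clean.

The set $U^-$ has surplus $0$, so it is empty by Lemma~\ref{lem:guess}(d).

Suppose that $U^+\ne\varnothing$.
Since $w^0\le w^*$, there is a last move of a group $H$ that meets $U^+$.
Let $K\subseteq U^+$ be a block that meets $H$.
If $K$ were a proper descendant of $H$, it would still be dirty at the end.
So $H\subseteq K$.
The other blocks in $U^+$ are disjoint from the groups of this move and of all later moves, so they were already clean before this move.
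Let $w'$ be the guess just before the last step of the move.
By (M1) and (M2), $\Delta_{U^+}(w')\ge1$.
But $w'\ge w-\1\ge w^*$ on $U^+$, and $w'\le w\le w^*$ elsewhere.
So Lemma~\ref{lem:guess}(b) gives $\Delta_{U^+}(w')\le\Delta_{U^+}(w^*)=0$, a contradiction.
\end{proof}

\begin{lemma}
\label{lem:moves}
If every compound group has at most $9p$ marked values, then a sweep ends after $\Oh(p^2n^4)$ moves.
\end{lemma}
\begin{proof}
Fix a group $H$.
The guess only grows during the sweep.
A shortened move of $H$ brings its clock to a marked value for the first time, so there are at most $9p$ such moves.

Let $C$ be the largest cluster with $t\notin C$ and $C\cap S=H$, and let $e_i$ be the first arc with exactly one end in $C$.
A move of $H$ that is not shortened lowers $\Delta_H(w)=\Delta_C(X(w))$.
As $X$ is monotone, \eqref{eq:cut} shows that this move increases the flow leaving $C$, and no move decreases it.

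Suppose that $H$ has a parent $J$, so that $c(J)=c_i$.
Every move of $H$ starts at a marked value of $\kappa_J$.
Let $w\le w'$ be two guesses of the sweep with the same value of $\kappa_J$, and put $d:=X(w')-X(w)$.
The first pivot $\ell$ of $J$ has $\varphi_\ell\le\Lambda/c_i$, and it is connected to $C$ in $G_i$.
So Lemma~\ref{lem:rigid} gives $\varphi\le2\Lambda/c_i$ on $C$.
The tail $u$ of an arc leaving $C$ has $\pi_u\le c_i$, and so $d_u\le2\Lambda$.
Hence the flow leaving $C$ grows by at most $4n\Lambda$ from $w$ to $w'$.
Thus at most $4n\Lambda+1$ unshortened moves of $H$ start at each marked value of $\kappa_J$.

If $H$ is maximal, then $C$ is connected to $t$ in $G_i$, and the same bound holds for the whole sweep, with $t$ in place of $\ell$.
In both cases, $H$ moves $\Oh(pn\Lambda)$ times, and there are fewer than $2p$ groups.
\end{proof}

\subsection{Marks and fingerprints}
\label{sec:marks}
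The \emph{search} starts with no marks and repeats the following.
It runs a sweep, and it returns the code of the final guess $w$ if all groups are clean.
Otherwise, for every compound group $H$, it marks the nine integers within distance $4$ of $\kappa_H(w)$.
The next lemma is our counterpart of the missing-period lemma of Fan and Kim~\cite{FK}.

\begin{lemma}
\label{lem:sweeps}
The search returns the code of $w^*$ after at most $p$ sweeps.
\end{lemma}
\begin{proof}
Call a compound group $J$ \emph{covered} if all integers within distance $3$ of $\kappa_J(w^*)$ are marked.
We show that every failed sweep leads to a newly covered group.

Let the sweep end at $w$, and let $K$ be a group as in Lemma~\ref{lem:outcome}, with a dirty child $K'$.
Consider the last move of a proper ancestor $J$ of $K'$, and let $w'$ be the guess after it.
No group inside $K'$ moves later, since $K'$ stays dirty.
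So $w=w'$ on $K'$, and Lemma~\ref{lem:clock} gives $|\kappa_J(w)-\kappa_J(w')|\le1$.
Since $K\subseteq J$, the same lemma gives $|\kappa_J(w)-\kappa_J(w^*)|\le1$.

By (M3), some integer within distance $3$ of $\kappa_J(w^*)$ was unmarked during the sweep.
All these integers are within distance $4$ of $\kappa_J(w)$, so $J$ is covered afterwards.
Hence at most $p-1$ sweeps fail, and Lemma~\ref{lem:moves} applies to every sweep.
The result is $w^*$ by Lemma~\ref{lem:outcome}.
\end{proof}

\begin{lemma}
\label{lem:search}
The code of $w^*$ can be computed deterministically in time $\poly(\beta)$ and space $\Oh(\beta)$, with $\poly(\beta)$ recursive calls.
\end{lemma}
\begin{proof}
Apart from the marks, the search stores the forest of groups with its labels, two codes, and a constant number of $\Oh(\beta)$-bit numbers.
It uses the marks only in membership tests, $\Oh(p)$ per move.
By Lemmas~\ref{lem:moves} and~\ref{lem:sweeps}, its total number of moves and tests is at most an explicit bound $N=\Oh(p^4n^4)$.

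For $q=2,3,4,\dots$, we run the search with every mark replaced by its residue modulo $q$.
An integer then counts as marked for $H$ if its residue is stored for $H$.
We abandon the attempt if it exceeds $p$ sweeps or $N$ moves and tests.
Lemma~\ref{lem:outcome} holds for arbitrary marks, so an attempt that returns is correct.

In the search with exact marks, all marks and all tested integers have $\Oh(\beta)$ bits.
So the non-zero differences between a tested integer and a mark of the same group have $\Oh(Np\beta)$ prime divisors in total.
Some prime $q\le\poly(\beta)$ is not among them.
The attempt with this $q$ answers every test correctly, and so it returns.
Up to then, the residues take $\Oh(p^2\log\beta)=\Oh(\beta^{2/3}\log\beta)$ bits.
\end{proof}

\section{Finishing the proof}
\label{sec:proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
For a network of size $1$, we start from the vector of Lemma~\ref{lem:start} and need a constant number of firings.
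For a larger network, we choose the pivots by Lemma~\ref{lem:pivots} and compute the code of $w^*$ by Lemma~\ref{lem:search}, or by Lemma~\ref{lem:evaluate} if there are no pivots.
Then $x^*=X(w^*)$ is available, and we output the flows on the arcs and the arrivals at the terminals one at a time.

The recursive calls run the same algorithm.
At depth $j$, they have size $n_j\le n^{(2/3)^j}$, so the depth is $\Oh(\log\log n)$.
For $j\ge1$, they have at most $4n_{j-1}\le4(n_j+1)^{3/2}$ tokens, so their parameter $\beta$ is $\Oh(n_j)$.
One call per depth is active at a time, so the space is $\Oh(\beta+n_1+n_2+\cdots)=\Oh(\beta)$.

For some constant $c$, the top call takes at most $c\beta^c$ steps and makes at most this many calls, and a call at depth $j\ge1$ obeys the same bound with $n_j$ in place of $\beta$.
Since $\prod_{j\ge1}n_j\le n^2$, the total time is at most $\beta^c\cdot n^{2c}\cdot2^{\Oh(\log\log n)}$, which is polynomial.
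\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor:time}]
Fix a switch $v$, take $\{v\}$ as the set of pivots, and let $1\le j\le x^*_v$.
Let $x$ count the departures of the token before its $j$-th departure from $v$.
Then $x_v=j-1$, and the other switches have no surplus, so $x\ge X(j-1)$.
By~\eqref{eq:action}, the walk stays below $X(j-1)$ up to this moment.
So $x=X(j-1)$, and the $j$-th departure from $v$ is move number $\|X(j-1)\|_1+1$.

Theorem~\ref{thm:main} computes this number, with $v$ as a terminal that sends $j-1\le3^n$ tokens.
Binary search over $j$ then gives the number of departures from $v$ in the first $\tau$ moves.
So the vector of these numbers is available.
Its parities are the states of the switches.
The token is at the switch with surplus $1$, or else at the terminal that has received it.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{prop:barrier}]
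Let $a\ne t$ be vertices of an $n$-vertex digraph of out-degree at most two.
Make $t$ a terminal, and add a terminal $t'$.
For every original vertex $v\ne t$, add a vertex $v'$ that takes over the out-arcs of $v$, with missing arcs leading to $t'$, and give $v$ the arcs $(v,v')$ and $(v,t')$.
A third terminal sends $4^n$ tokens to $a$.
This instance has $2n+1$ vertices, and each of its bits can be computed in logarithmic space.
By induction, a vertex at distance $j$ from $a$ in the original digraph, along a path that does not pass through $t$, receives at least $4^{n-j}$ tokens.
So $t$ receives a token if and only if it is reachable from $a$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BBRS} G.~Barnes, J.~F. Buss, W.~L. Ruzzo and B.~Schieber.
A sublinear space, polynomial time algorithm for directed $s$-$t$ connectivity.
\emph{SIAM J. Comput.} 27(5), 1998.

\bibitem{CD} F.~Chen and C.~Daskalakis.
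Computing fixed points of $\ell_1$-contractions in polynomial time.
arXiv:2612.23939, 2026.

\bibitem{DGKMW} J.~Dohrau, B.~G\"artner, M.~Kohler, J.~Matou\v{s}ek and E.~Welzl.
ARRIVAL: A zero-player graph game in $\mathsf{NP}\cap\mathsf{coNP}$.
In \emph{A Journey Through Discrete Mathematics}, pages 367--374. Springer, 2017.

\bibitem{Engel} A.~Engel.
The probabilistic abacus.
\emph{Educational Studies in Mathematics} 6, 1975.

\bibitem{FK} C.~Fan and J.~Kim.
A polynomial-time algorithm for ARRIVAL.
arXiv:2611.33785, 2026.

\bibitem{FGMS} J.~Fearnley, M.~Gairing, M.~Mnich and R.~Savani.
Reachability switching games.
\emph{Logical Methods in Computer Science} 17(2), 2021.

\bibitem{FW} M.~I. Freidlin and A.~D. Wentzell.
\emph{Random Perturbations of Dynamical Systems}.
Springer, 1984.

\bibitem{FL} T.~Friedrich and L.~Levine.
Fast simulation of large-scale growth models.
\emph{Random Structures \& Algorithms} 42(2), 2013.

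\bibitem{GHH} B.~G\"artner, S.~Haslebacher and H.~P. Hoang.
A subexponential algorithm for ARRIVAL.
In \emph{ICALP 2021}, pages 69:1--69:14.

\bibitem{vzGG} J.~von zur Gathen and J.~Gerhard.
\emph{Modern Computer Algebra}.
Third edition, Cambridge University Press, 2013.

\bibitem{GLM} E.~Ghorbani, R.~Lopes and M.~Mnich.
ARRIVAL in cube-root subexponential time.
arXiv:2610.28241, 2026.

\bibitem{Has} S.~Haslebacher.
ARRIVAL: Recursive framework \& $\ell_1$-contraction.
In \emph{ICALP 2025}, pages 95:1--95:17.

\bibitem{Hoang} H.~P. Hoang.
\emph{On Two Combinatorial Reconfiguration Problems: Reachability and Hamiltonicity}.
PhD thesis, ETH Zurich, 2022.

\bibitem{KR} R.~M. Karp and M.~O. Rabin.
Efficient randomized pattern-matching algorithms.
\emph{IBM Journal of Research and Development} 31(2), 1987.
\end{thebibliography}

\end{document}
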